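\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\widetilde{\mathcal U}}
\newcommand{\US}{\widetilde{\mathbf U}}
\newcommand{\V}{\mathbf V}
\newcommand{\K}{\mathbf K}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\nm}[1]{\langle #1\rangle}

\begin{document}

\title[Critical base of the fat Sierpinski gasket]{Critical base of the fat Sierpinski gasket by reduction to two blocks}
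\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 68R15, 11A63, 28A80}
\keywords{Fat Sierpinski gasket, unique coding, critical base, Thue--Morse substitution.}

\begin{abstract}
For $\beta\in(1,2)$ let $\widetilde{\mathcal U}_\beta$ be the set of points of the fat Sierpinski gasket whose orbits avoid the overlap region. Kong and Li found a transcendental base $\beta_c$ such that $\widetilde{\mathcal U}_\beta$ is at most countable below $\beta_c$, uncountable of Hausdorff dimension zero at $\beta_c$, and of positive dimension above $\beta_c$. We give a short proof of this theorem. Its main step shows that, up to a base slightly larger than $\beta_c$, every non-constant coding ends in a concatenation of two blocks $abc$ and $acb$. This turns the planar problem into a binary one, which is solved by the Thue--Morse substitution. The same step also gives Kong and Li's solution of a conjecture of Sidorov.
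\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix $\beta\in(1,2)$ and the alphabet $\A=\set{A,B,C}$, where $A=(0,0)$, $B=(1,0)$ and $C=(0,1)$. The \emph{fat Sierpinski gasket} $\mathcal S_\beta$ is the attractor of the three maps
\[
f_a(P)=\frac{P+a}{\beta},\qquad a\in\A .
\]
It consists of the points
\[
\Pi(d)=\sum_{i=1}^\infty\frac{d_i}{\beta^i},\qquad d=(d_i)\in\A^\N,
\]
and $d$ is called a \emph{coding} of $\Pi(d)$. The convex hull of $\mathcal S_\beta$ is the triangle $\Delta_\beta$ with vertices $a/(\beta-1)$, $a\in\A$. Its three images meet in the \emph{overlap region}
\[
\mathcal O_\beta=\bigcup_{a\ne b}f_a(\Delta_\beta)\cap f_b(\Delta_\beta).
\]
With $\si$ the left shift, put
\[
\US_\beta=\set{d\in\A^\N:\Pi(\si^nd)\notin\mathcal O_\beta\text{ for all }n\ge0},\qquad \U_\beta=\Pi(\US_\beta).
\]
If two codings of a point first differ at place $n+1$, then their $n$th shifts code a point of $\mathcal O_\beta$. Hence $\Pi$ is injective on $\US_\beta$, and the \emph{intrinsic univoque set} $\U_\beta$ is contained in the set $\mathcal U_\beta$ of points with exactly one coding.

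Broomhead, Montaldi and Sidorov \cite{BMS} studied the geometry of $\mathcal S_\beta$ and computed $\dim_H\mathcal U_\beta$ for multinacci bases. Let $\beta_G\approx1.46557$ be the real root of $x^3-x^2-1$. Sidorov \cite{Sid} proved that $\mathcal U_\beta$ consists of the three vertices of $\Delta_\beta$ when $\beta\le\beta_G$, and conjectured that it is at most countable when $\beta\le3/2$. Kong and Li confirmed this in the following explicit form.

\begin{main}[{\cite[Theorem 1]{KL}}]\label{main:1}
For $\beta\in(\beta_G,3/2]$, the set $\mathcal U_\beta$ consists of the three vertices of $\Delta_\beta$ and the points
\[
a\sum_{i=1}^n\frac1{\beta^i}+\frac{\beta^2x+\beta y+z}{\beta^n(\beta^3-1)},
\]
where $n\ge0$, $a\in\A$ and $\set{x,y,z}=\A$.
\end{main}

Their main theorem involves a second base. Let $\Theta$ act on concatenations of the blocks $000$, $001$, $100$, $101$ by flipping the first and the last digit of each block. For a word $w$ ending in $0$, let $w^+$ be $w$ with its last digit replaced by $1$. The words
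\[
\mathbf t_1=100,\qquad \mathbf t_{n+1}=\mathbf t_n^+\Theta(\mathbf t_n^+)
\]
converge to a sequence $(\lambda_i)=101\,001\,000\,101\ldots$, and $\beta_c\in(1,2)$ is defined by
\begin{equation}\label{eq:betac}
\sum_{i=1}^\infty\frac{\lambda_i}{\beta_c^{\,i}}=1 .
\end{equation}
Numerically $\beta_c\approx1.55356$, as in \cite{CKLZ}; the decimal $1.55263$ printed in \cite{KL} is slightly too small.

\begin{main}[{\cite[Theorem 2]{KL}}]\label{main:2}
The base $\beta_c$ is transcendental, and the set $\U_\beta$ is
\begin{enumerate}[{\rm(i)}]
\item countably infinite for $\beta_G<\beta<\beta_c$;
\item uncountable and of Hausdorff dimension zero for $\beta=\beta_c$;
\item of positive Hausdorff dimension for $\beta_c<\beta<2$.
\end{enumerate}
\end{main}

The proof in \cite{KL} compares three projections of a coding with the quasi-greedy expansion of $1$. It then builds three families of Thue--Morse words over $\A$, and shows by case analysis and induction which blocks can follow each of them. Kong and Zhang \cite{KZ} developed this method to find the critical base for each period, and Cai, Kong, Li and Zhang \cite{CKLZ} extended Theorem \ref{main:2} to larger digit sets. Both papers quote Theorem \ref{main:2} from \cite{KL}.

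We give a shorter proof of both theorems. One inequality, which propagates in steps of three, forces a fixed letter to occupy every third place in the tail of a coding (Proposition \ref{prop:blocks}). The tail is then described by a binary sequence read in base $\beta^3$. As $\beta^3>2$, numerical order and lexicographic order agree, so no theory of $\beta$-expansions is needed. Apart from elementary facts on Hausdorff dimension and the Thue--Morse sequence, the only result we quote is Mahler's theorem, which is used for transcendence as in \cite{KL}.

\begin{remark}\mbox{}
\begin{itemize}
\item The new ingredients are the proof of Proposition \ref{prop:blocks} and its use, with Lemma \ref{lem:binary}, to remove the three-letter induction. The closest earlier statements are the forcing results of \cite[Section 4]{KL} and the analysis of admissible periodic blocks in \cite{KZ}. The symmetry between the three letters is also exploited in \cite{BMS,KZ,CKLZ}.
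\item The binary facts in Section \ref{s4} are known. They are the combinatorial core of the theorem of Glendinning and Sidorov \cite{GS} on unique expansions on the line. Treating them by substitutions is also a known idea; see Komornik, Steiner and Zou \cite{KSZ} for a much more general version. We prove all that we use.
\end{itemize}
\end{remark}

Section \ref{s2} gives a criterion for membership in $\US_\beta$ and applies it to codings made of two blocks. Section \ref{s3} shows that for small bases there are essentially no other codings, and proves Theorem \ref{main:1}. Section \ref{s4} treats the binary sequences, and Section \ref{s5} proves Theorem \ref{main:2}. We end with two questions.

\section{Characterization of $\U_\beta$ and the two-block codings}\label{s2}

Give a point $P=(x,y)$ the barycentric coordinates $P_B=x$, $P_C=y$ and $P_A=\frac1{\beta-1}-x-y$. Then $\Delta_\beta$ is the set where all three are non-negative. The map $f_a$ adds $1$ to $P_a$ and then divides all three coordinates by $\beta$. Therefore
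\begin{equation}\label{eq:bary}
f_a(\Delta_\beta)=\set{P\in\Delta_\beta:P_a\ge1/\beta},\qquad \Pi(d)_a=\sum_{i:\,d_i=a}\beta^{-i}.
\end{equation}
For $d\in\A^\N$ and $n\ge1$ we measure the later occurrences of the letter $d_n$ by
\[
y_n=\sum_{i\ge1:\ d_{n+i}=d_n}\beta^{-i}.
\]
The following criterion is a numerical form of \cite[Proposition 2.2]{KL}.

\begin{proposition}\label{prop:char}
A sequence $d\in\A^\N$ lies in $\US_\beta$ if and only if
\[
y_n<\beta-1\quad\text{for every }n\ge2\text{ with }d_n\ne d_{n-1}.
\]
\end{proposition}

\begin{proof}
The point $\Pi(d_jd_{j+1}\ldots)$ lies in $f_{d_j}(\Delta_\beta)$. By \eqref{eq:bary}, it avoids $\mathcal O_\beta$ exactly when its $a$-coordinate is less than $1/\beta$ for both letters $a\ne d_j$. This coordinate is $0$ if $a$ does not occur after place $j$. Otherwise it equals $\beta^{-(n-j+1)}(1+y_n)$, where $n$ is the first place after $j$ with $d_n=a$; in particular $d_n\ne d_{n-1}$. For a given $n$ the strongest condition comes from $j=n-1$, and it reads $1+y_n<\beta$.
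\end{proof}

Thus $\US_\beta$ is invariant under $\si$ and under all permutations of $\A$. Throughout the paper we write
\[
r=\sum_{k\ge1}\beta^{-3k}=\frac1{\beta^3-1},\qquad\text{so that}\quad r=\beta^{-3}(1+r).
\]
Clearing denominators shows that
\begin{equation}\label{eq:G}
\beta>\beta_G\iff r<\beta^{-2}\iff r<\beta-1 .
\end{equation}
In a sequence $a^n(xyz)^\infty$ with $\set{x,y,z}=\A$, every place of the periodic part has $y$-value $r$. Hence
\begin{equation}\label{eq:periodic}
a^n(xyz)^\infty\in\US_\beta\quad\text{for all }\beta>\beta_G,\ n\ge0,\ a\in\A .
\end{equation}

Let $\Sigma$ be the space of binary sequences $\ep=\ep_0\ep_1\ldots$, with the product topology and the lexicographic order $\prec$. The \emph{reflection} $\overline\ep$ is obtained by exchanging $0$ and $1$. We write $\nm\ep$ for whichever of $\ep$ and $\overline\ep$ begins with $0$. Define
\begin{equation}\label{eq:g}
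g_\beta(\ep)=\sum_{k\ge0}\beta^{\ep_k-3k-1}=\beta^2r+\frac{\beta-1}{\beta}\sum_{k\ge0}\frac{\ep_k}{\beta^{3k}} .
\end{equation}
This function is continuous on $\Sigma$. For $\beta\ge\beta_G$ we have $\beta^3>2$, so $g_\beta$ is \emph{strictly increasing} with respect to $\prec$. If $\ep_0=0$, then $g_\beta(\ep)$ is continuous and strictly decreasing in $\beta$, tends to infinity as $\beta\to1$, and is less than $1$ at $\beta=2$.

Let $\tau=\tau_0\tau_1\ldots=01101001\ldots$ be the Thue--Morse sequence. We recall that $\tau_{2k}=\tau_k$, $\tau_{2k+1}=1-\tau_k$, and $\tau_{2^n+i}=1-\tau_i$ for $0\le i<2^n$ (see \cite{AS}).

\begin{lemma}\label{lem:tau}
The base $\beta_c$ is the root of $g_\beta(\tau)=1$.
\end{lemma}

\begin{proof}
Delete the middle zero of every block of $\mathbf t_n^+$. The resulting words satisfy $s_1=11$ and $s_{n+1}=(s_n\overline{s_n})^+$, so $s_n=\tau_1\ldots\tau_{2^n}$ by induction. Thus, as observed in \cite{KL},
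\[
\lambda_{3k+1}=\tau_{2k+1}=1-\tau_k,\qquad\lambda_{3k+2}=0,\qquad\lambda_{3k+3}=\tau_{2k+2}=\tau_{k+1}.
\]
So the ones of $(\lambda_i)$ stand at the places $3k+1-\tau_k$, $k\ge0$, and $\sum_i\lambda_i\beta^{-i}=g_\beta(\tau)$.
\end{proof}

The root of $g_\beta(0^\infty)=\beta^2r=1$ is $\beta_G$. Let $\beta_a\approx1.55898$ be the root of $g_\beta(01^\infty)=\beta^{-1}+r=1$; this base appears in \cite{KZ}. Comparing the series term by term gives $\beta_G<\beta_c<\beta_a$. Moreover,
\begin{equation}\label{eq:a}
\beta\le\beta_a\iff\beta-1\le\beta r .
\end{equation}

Now define $\psi:\Sigma\to\A^\N$ by replacing each digit with a block,
\[
\psi(0)=ACB,\qquad\psi(1)=ABC,
\]
and put
\[
\V_\beta=\set{\ep\in\Sigma:g_\beta(\nm{\si^j\ep})<1\text{ for all }j\ge0}.
\]

\begin{lemma}\label{lem:binary}
Let $\beta\in(\beta_G,2)$. Then $\psi(\ep)\in\US_\beta$ if and only if $\ep\in\V_\beta$.
\end{lemma}

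\begin{proof}
Adjacent letters of $\psi(\ep)$ differ, so we must test $y_n<\beta-1$ at every $n\ge2$. At each letter $A$ we have $y_n=r<\beta-1$ by \eqref{eq:G}. The letter $B$ of the block $\psi(\ep_j)$ stands at place $n=3j+3-\ep_j$, and there
\[
y_n=\sum_{k\ge1}\beta^{\ep_{j+k}-\ep_j-3k}.
\]
If $\ep_j=1$, then $y_n\le r<\beta-1$. If $\ep_j=0$, then $(1+y_n)/\beta=g_\beta(\si^j\ep)$, so the test is $g_\beta(\si^j\ep)<1$. The letter $C$ gives the same conditions with $\overline\ep$ in place of $\ep$.
\end{proof}

\section{Description of $\US_\beta$ for $\beta_G<\beta\le\beta_a$}\label{s3}

In this section $\beta\in(\beta_G,\beta_a]$, so \eqref{eq:G} and \eqref{eq:a} give
\begin{equation}\label{eq:range}
r<\beta^{-2}\qquad\text{and}\qquad\beta-1\le\beta r .
\end{equation}
Fix a non-constant $d\in\US_\beta$, and let $m\ge1$ be the length of its initial run of equal letters. Call a place $n>m$ \emph{light} if $y_n<r$. Call a place $n>m+2$ a \emph{return} if $d_n=d_{n-2}$.

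\begin{lemma}\label{lem:light}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item For every $n>m$ we have $d_n\ne d_{n-1}$, and hence $y_n<\beta-1$.
\item Every return is light.
\item If $n$ is light, then $d_n,d_{n+1},d_{n+2}$ are distinct and $n+3$ is light.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $d_{m+1}\ne d_m$. If $d_n\ne d_{n-1}$, then $y_n<\beta-1\le\beta r<\beta^{-1}$ by Proposition \ref{prop:char} and \eqref{eq:range}, and so $d_{n+1}\ne d_n$.

(ii) If $n$ is a return, then by (i)
\begin{equation}\label{eq:return}
\beta^{-2}(1+y_n)=y_{n-2}<\beta-1\le\beta r=\beta^{-2}(1+r).
\end{equation}

(iii) Since $y_n<r<\beta^{-2}$, we have $d_{n+2}\ne d_n$. By (i) the three letters are distinct, and $d_{n+3}$ equals $d_n$ or $d_{n+1}$. In the first case $\beta^{-3}(1+y_{n+3})=y_n<r=\beta^{-3}(1+r)$, so $n+3$ is light. In the second case $n+3$ is a return, so it is light by (ii).
\end{proof}

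\begin{proposition}\label{prop:blocks}
Let $\beta\in(\beta_G,\beta_a]$. After a permutation of the letters, every non-constant $d\in\US_\beta$ ends with $\psi(\ep)$ for some $\ep\in\V_\beta$.
\end{proposition}

\begin{proof}
We use the following observation for $n>m$: if both $d_nd_{n+1}d_{n+2}$ and $d_{n+1}d_{n+2}d_{n+3}$ consist of three distinct letters, then $d_{n+3}=d_n$.

We claim that all light places are congruent modulo $3$. Any two distinct residues modulo $3$ are consecutive. So if the claim fails, Lemma \ref{lem:light}(iii) gives an $n$ such that $n+3k$ and $n+3k+1$ are light for all $k\ge0$. By that lemma and the observation, $d_{n+3k}=d_n$ for all $k$. Then $y_n\ge r$, although $n$ is light. This proves the claim.

By Lemma \ref{lem:light}(ii) we can therefore choose $p>m$ such that every return is congruent to $p+1$. For $n=p+3k$ with $k\ge0$, neither $n+2$ nor $n+3$ is a return. With Lemma \ref{lem:light}(i), this shows that both triples in the observation consist of distinct letters, and so $d_{n+3}=d_n$. Thus $d_pd_{p+1}\ldots$ splits into blocks of three distinct letters, all beginning with $d_p$. After renaming $d_p$ as $A$, this tail is some $\psi(\ep)\in\US_\beta$, and $\ep\in\V_\beta$ by Lemma \ref{lem:binary}.
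\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
Let $\beta\in(\beta_G,3/2]$. As in \cite[Proposition 2.4]{KL}, we first check that $\mathcal U_\beta=\U_\beta$. The three barycentric coordinates add up to $1/(\beta-1)\ge3/\beta$. By \eqref{eq:bary} the triangles $f_a(\Delta_\beta)$ cover $\Delta_\beta$, so $\mathcal S_\beta=\Delta_\beta$. Every point of $\mathcal O_\beta$ therefore has two codings, which gives $\mathcal U_\beta=\U_\beta$.

Note that $3/2<\beta_a$, because $\frac23+\frac8{19}>1$. Let $d\in\US_\beta$ be non-constant, and suppose that it has a return $n$. The first inequality in \eqref{eq:return} gives $y_n<\beta^3-\beta^2-1\le1/8$. On the other hand, $n+3$ is light by Lemma \ref{lem:light}, so the letter $d_n$ occurs in $d_{n+3}d_{n+4}d_{n+5}$. Hence $y_n\ge\beta^{-5}\ge32/243>1/8$, a contradiction.

So any three consecutive letters after place $m$ are distinct, and $d=a^m(xyz)^\infty$ with $\set{x,y,z}=\A$. Conversely, $\US_\beta$ contains the constant sequences and those in \eqref{eq:periodic}. Applying $\Pi$ gives the points listed in the theorem.
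\end{proof}

\section{Admissible binary sequences}\label{s4}

Let $\mu$ be the Thue--Morse substitution $0\mapsto01$, $1\mapsto10$. On $\Sigma$ it is continuous and strictly increasing, keeps the first digit, commutes with reflection, and satisfies $\si^2\mu=\mu\si$. It fixes $\tau$, so every word $\mu^k(01)$ is a prefix of $\tau$. For $\alpha\in\Sigma$ consider the compact, shift-invariant set
\[
\K(\alpha)=\set{\ep\in\Sigma:\nm{\si^j\ep}\lle\alpha\text{ for all }j\ge0}.
\]

\begin{lemma}\label{lem:mu}
If $\alpha$ begins with $01$, then $\eta\in\K(\alpha)$ if and only if $\mu(\eta)\in\K(\mu(\alpha))$.
\end{lemma}

\begin{proof}
For even shifts we have $\nm{\si^{2j}\mu(\eta)}=\mu(\nm{\si^j\eta})$, and $\mu$ is strictly increasing. Odd shifts impose no condition. Indeed, the second and third digits of $\nm{\si^{2j+1}\mu(\eta)}$ differ, so this sequence begins with $001$ or $010$, whereas $\mu(\alpha)$ begins with $011$.
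\end{proof}

\begin{lemma}\label{lem:desub}
Suppose that $\ep\in\K(\tau)$ is not eventually periodic. Then for each $k\ge1$ it ends with $\mu^k(\eta)$ for some $\eta\in\K(\tau)$ that is not eventually periodic.
\end{lemma}

\begin{proof}
By induction it is enough to take $k=1$. A sequence containing neither $011$ nor $100$ is constant or eventually alternating, so $\ep$ contains one of these words. It contains neither $0111$ nor $1000$, since $\tau$ begins with $0110$. Hence some tail $\ep'$ of $\ep$ begins with $\mu(01)$ or $\mu(10)$.

Cut $\ep'$ into pairs of digits. Suppose that some pair is $00$ or $11$, and take the first such pair. By reflection we may assume that it is $11$. The preceding pairs form a word $\mu(w)$ in which $w$ contains a $0$, so $w$ ends with $01^j$ for some $j\ge0$. Then $\ep$ has a tail
\[
01(10)^j11\ldots\succ01(10)^\infty=\mu(01^\infty)\succ\mu(\tau)=\tau,
\]
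which contradicts $\ep\in\K(\tau)$. Therefore $\ep'=\mu(\eta)$ for some $\eta$. This $\eta$ is not eventually periodic, and it lies in $\K(\tau)$ by Lemma \ref{lem:mu}.
\end{proof}

\begin{lemma}\label{lem:uncountable}
The set $\K(\tau)$ is uncountable.
\end{lemma}

\begin{proof}
Let $X$ be the set of sequences in $\K(\tau)$ that begin with $0$. It is compact and contains $0^\infty$. Put $\phi_0(\eta)=\mu(\eta)$ and $\phi_1(\eta)=0\mu(\eta)$. Both maps send $X$ into $X$, by Lemma \ref{lem:mu} and because $0\mu(\eta)=00\ldots\prec\tau$. They are continuous and injective. Their images are disjoint, since they begin with $01$ and $00$ respectively. So the sets $\bigcap_{n\ge1}\phi_{i_1}\cdots\phi_{i_n}(X)$, for $(i_n)\in\set{0,1}^\N$, are non-empty and pairwise disjoint.
\end{proof}

\section{Proof of Theorem \ref{main:2}}\label{s5}

We quote the following theorem. It is often stated for $\sum(-1)^{\tau_k}z^k=(1-z)^{-1}-2\sum\tau_kz^k$, which is equivalent.

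\begin{theorem}[Mahler \cite{Mah}]\label{th:mahler}
For every algebraic number $z$ with $0<|z|<1$, the number $\sum_{k\ge0}\tau_kz^k$ is transcendental.
\end{theorem}

Both dimension statements will follow from one family of Cantor sets. For $k\ge0$ put $E_k=\Pi(\psi(\mu^k(\Sigma)))$.

\begin{lemma}\label{lem:dim}
For $\beta\in(\beta_G,2)$ we have $\displaystyle\dim_HE_k=\frac{\log2}{3\cdot2^k\log\beta}$.
\end{lemma}

\begin{proof}
The positions of $B$ and $C$ in $\psi(\ep)$ give
\[
\Pi(\psi(\ep))=\Pi(\psi(0^\infty))+\frac{\beta-1}{\beta^3}\Big(\sum_{j\ge0}\frac{\ep_j}{\beta^{3j}}\Big)(1,-1).
\]
The words $\mu^k(0)$ and $\mu^k(1)$ have length $2^k$, and they have different values in base $\beta^3>2$. Hence $E_k$ is a similar copy of $\set{\sum_{j\ge0}\eta_j\rho^j:\eta\in\Sigma}$, where $\rho=\beta^{-3\cdot2^k}<1/2$. This Cantor set has dimension $\log2/\log(1/\rho)$ (see \cite[Chapter 9]{Fal}).
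\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
The transcendence argument is that of \cite{KL}, which follows Allouche and Cosnard \cite{AC}. If $\beta_c$ were algebraic, then Lemma \ref{lem:tau} and \eqref{eq:g} would make $\sum_k\tau_k\beta_c^{-3k}$ algebraic, contrary to Theorem \ref{th:mahler}.

For $\beta\in(\beta_G,\beta_c]$ the function $g_\beta$ is strictly increasing and $g_\beta(\tau)\ge1$. Hence
\begin{equation}\label{eq:VK}
\V_\beta\subseteq\K(\tau)\qquad\text{for }\beta_G<\beta\le\beta_c .
\end{equation}

(i) Let $\beta_G<\beta<\beta_c$, so that $g_\beta(\tau)>1$. By continuity there is a $k\ge1$ such that $g_\beta>1$ on all sequences beginning with $\mu^k(01)$. Suppose that some $\ep\in\V_\beta$ is not eventually periodic. By \eqref{eq:VK} and Lemma \ref{lem:desub}, it ends with $\mu^k(\eta)$ for some $\eta$ that contains $01$. Then a tail of $\ep$ begins with $\mu^k(01)$, contrary to the definition of $\V_\beta$. So every sequence in $\V_\beta$ is eventually periodic. By Proposition \ref{prop:blocks} the same holds in $\US_\beta$, which is therefore countable. It is infinite by \eqref{eq:periodic}, and $\Pi$ maps it bijectively onto $\U_\beta$.

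(ii) Let $\beta=\beta_c$. As $g_\beta(\tau)=1$, the set $\V_\beta$ is obtained from $\K(\tau)$ by removing the countably many sequences that end with $\tau$ or $\overline\tau$. It is uncountable by Lemma \ref{lem:uncountable}, and so is $\U_\beta$ by Lemma \ref{lem:binary}.

Now fix $k\ge1$. By Proposition \ref{prop:blocks}, \eqref{eq:VK} and Lemma \ref{lem:desub}, every $d\in\US_\beta$ either is eventually periodic or, after a permutation of the letters, ends with a sequence in $\psi(\mu^k(\Sigma))$. Adding a prefix to a coding acts on the coded point by a similarity. Permuting the letters permutes the barycentric coordinates, which is an affine map. Thus $\U_\beta$ is covered by a countable set and countably many affine images of $E_k$. Hence $\dim_H\U_\beta\le\dim_HE_k$, and this tends to $0$ as $k\to\infty$ by Lemma \ref{lem:dim}.

(iii) Let $\beta_c<\beta<2$, so that $g_\beta(\tau)<1$. The sequences $\mu^k(01^\infty)$ begin with $01$ and converge to $\tau$. Choose $k$ with $g_\beta(\mu^k(01^\infty))<1$. Since $\K(01^\infty)=\Sigma$, applying Lemma \ref{lem:mu} $k$ times gives
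\[
\mu^k(\Sigma)\subseteq\K(\mu^k(01^\infty))\subseteq\V_\beta .
\]
By Lemma \ref{lem:binary} we have $E_k\subseteq\U_\beta$, and $\dim_HE_k>0$ by Lemma \ref{lem:dim}.
\end{proof}

\section{Open questions}\label{s6}

The range in Proposition \ref{prop:blocks} cannot be enlarged. Kong and Zhang \cite{KZ} showed that for every $\beta>\beta_a$ the set $\US_\beta$ contains a non-constant periodic sequence whose least period is not divisible by $3$. Such a sequence cannot end with any $\psi(\ep)$, even after the letters are permuted.

\begin{question}
For $\beta$ slightly larger than $\beta_a$, can $\US_\beta$ still be described by a one-dimensional system?
\end{question}

Our argument concerns orbits that avoid all of $\mathcal O_\beta$, so it does not settle the following question from \cite{CKLZ}.

\begin{question}
Is $\dim_H\mathcal U_\beta=0$ for all $\beta\in(3/2,\beta_c]$?
\end{question}

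\begin{thebibliography}{99}

\bibitem{AC} J.-P. Allouche and M. Cosnard, \emph{The Komornik--Loreti constant is transcendental}, Amer. Math. Monthly \textbf{107} (2000), 448--449.

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{The ubiquitous Prouhet--Thue--Morse sequence}, in: Sequences and their Applications (SETA '98), Springer, 1999, 1--16.

\bibitem{BMS} D. Broomhead, J. Montaldi and N. Sidorov, \emph{Golden gaskets: variations on the Sierpi\'nski sieve}, Nonlinearity \textbf{17} (2004), 1455--1480.

\bibitem{CKLZ} Y. Cai, D. Kong, W. Li and Y. Zhang, \emph{Phase transitions for unique codings of fat Sierpinski gaskets}, arXiv:2501.11228.

\bibitem{Fal} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem{GS} P. Glendinning and N. Sidorov, \emph{Unique representations of real numbers in non-integer bases}, Math. Res. Lett. \textbf{8} (2001), 535--543.

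\bibitem{KSZ} V. Komornik, W. Steiner and Y. Zou, \emph{Unique double base expansions}, arXiv:2209.02373.

\bibitem{KL} D. Kong and W. Li, \emph{Critical base for the unique codings of fat Sierpinski gasket}, Nonlinearity \textbf{33} (2020); arXiv:1812.00585.

\bibitem{KZ} D. Kong and Y. Zhang, \emph{Periodic unique codings of fat Sierpinski gasket}, arXiv:2311.13823.

\bibitem{Mah} K. Mahler, \emph{Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen}, Math. Ann. \textbf{101} (1929), 342--366; correction, \textbf{103} (1930), 532.

\bibitem{Sid} N. Sidorov, \emph{Combinatorics of linear iterated function systems with overlaps}, Nonlinearity \textbf{20} (2007), 1299--1312.

\end{thebibliography}

\end{document}
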